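# Reachability values of one-counter MDPs are computable, and value one is decidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the optimal probability of reaching a target in a one-counter Markov decision process can be approximated to any precision, and that it is decidable whether this probability equals 1. We certify lower bounds on the probability of failure by bounded subinvariants. The main step shows that subinvariants given by linear recurrence sequences, with checkable inequalities, come arbitrarily close to the true value.

## 1. Introduction

A *one-counter MDP* has a finite set $Q$ of control states and configurations $s=(q,n)\in Q\times\mathbb N$. We call $n$ the *level* of $s$. Each state has a finite nonempty set of actions for positive levels and another for level zero. An action is a rational probability distribution over successor states and counter changes in $\{-1,0,1\}$, with no decrement at level zero.

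Given a nonempty target $T=F\times\{0\}$, let $\operatorname{val}(s)$ be the supremum, over all strategies, of the probability of reaching $T$ from $s$. This covers *selective termination* (make level zero absorbing) and control-state reachability (empty the counter once a target state is seen). We may assume that target configurations are absorbing. By adding states, we may also assume that the initial configuration $s_0$ has level zero.

**Theorem 1.** Given a one-counter MDP and a rational $\varepsilon>0$, one can compute $\operatorname{val}(s_0)$ to within $\varepsilon$, together with an $\varepsilon$-optimal strategy.

**Theorem 2.** It is decidable whether $\operatorname{val}(s_0)=1$.

We claim no complexity bounds.

### Previous work

Brázdil, Brožek, Etessami, Kučera and Wojtczak [4] decided value one for plain termination, the case $F=Q$. For general $F$ they decided whether some strategy succeeds with probability 1, and showed that the value can be 1 although no such strategy exists. Brázdil, Brožek, Etessami and Kučera [3] approximated the value, again for $F=Q$.

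Abdulla et al. [1] decided value one for control-state reachability when there are no zero tests and only the controller changes the counters. Ajdarów et al. [2] solved selective termination for restricted classes of strategies. To our knowledge, both general questions have been open since [4].

Two results limit what can be expected. Exact comparison of the value with a rational is at least as hard as the Positivity problem for linear recurrences [9]. With a stack in place of the counter, both of our problems are undecidable [5].

The following example shows the difficulty. The controller raises the counter to any $n$, and a fair coin then selects a good or a bad countdown. Each step of the good countdown survives with probability $\alpha$, and each step of the bad one with probability $\beta$, where $0<\alpha,\beta<1$. An interrupted countdown resets the counter and restarts the process. A completed one wins or loses, respectively. The value is $\sup_n\alpha^n/(\alpha^n+\beta^n)$, which equals 1 exactly when $\alpha>\beta$. Thus exponentially small probabilities at high levels can determine the answer.

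### Method

Our certificates resemble those of Hark, Kaminski, Giesl and Katoen [6]: a subinvariant is a submartingale, so it proves a lower bound once uniform integrability permits passage to the limit. We use boundedness as the side condition (see also [7]), because it can be imposed by linear inequalities.

Write $P_ag(s)$ for the expected value of $g$ after playing $a$ in $s$. A *subinvariant* is a bounded function $g$ on configurations with $g(s)\le P_ag(s)$ for all $s$ and $a$. Put $\operatorname{gap}(g)=g(s_0)-\max_Tg$.

**Lemma 3.** The number $1-\operatorname{val}(s_0)$ is the largest gap of a subinvariant with values in $[0,1]$. In particular, $\operatorname{val}(s_0)<1$ if and only if some subinvariant has positive gap.

*Proof.* Under any strategy, $g(X_n)$ is a submartingale, where $X_n$ is the configuration after $n$ steps. Hence
$$g(s_0)\le\mathbb E\,g(X_n)\le\max_Tg+\Pr(X_n\notin T).$$
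Let $n\to\infty$. Conversely, $1-\operatorname{val}$ is a subinvariant by the Bellman equation, and it vanishes on $T$. The last assertion follows by affine rescaling. ∎

It remains to find finitely described subinvariants. We do this for general linear systems. Fix real $m\times r$ matrices $A,B$. The *slack* of a sequence $x:\mathbb N\to\mathbb R^r$ is
$$Lx(n)=Ax(n)+Bx(n+1),$$
with coordinates $L_ix$. We use the following terms.

- A *run* is a sequence with $Lx\ge0$.
- The *rate* of a sequence $u$ is $\limsup|u(n)|^{1/n}$.
- A linear recurrence sequence (*LRS*) is a sequence that, for large $n$, equals a finite sum $\sum_jP_j(n)\lambda_j^n$ with polynomials $P_j$.
- A sequence $x$ is *tame* if it is an LRS and each $L_ix$ is either eventually zero or eventually lies between two positive multiples of $n^d\rho^n$, for some $d\in\mathbb N$ and $\rho>0$ depending on $i$.

**Theorem 4.** If $x^*$ is a run of finite rate, then $x^*(0)$ is a limit of starting points of tame runs.

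It was recently proved that every non-terminating linear constraint loop over the reals has an exponential-polynomial run, and that termination of such loops is decidable [12]. That statement leaves the starting point free. For us the starting point carries the boundary condition and the value, so we need Theorem 4. Proposition 7 below is a growth-preserving form of the existence result of [12]. We prove it in full because we need the accompanying estimates.

Sections 2 and 3 prove Theorem 4 and have their own notation. Sections 4 and 5 prove Theorems 1 and 2.

## 2. The growth of runs

Let $\sigma$ be the shift $\sigma u(n)=u(n+1)$, and let $\Delta=\sigma-1$. Write $L(\mu)=A+\mu B$, and write $L_S$ for the rows indexed by $S$.

A *trigonometric polynomial* is a finite sum $\sum b_\zeta\zeta^n$ with all $|\zeta|=1$. It returns to every neighbourhood of each of its values with bounded gaps.

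We use Tucker's theorem [11], which holds over every ordered field $K$: *for a subspace $V\subseteq K^I$, there are nonnegative vectors $h\in V$ and $\eta\in V^\perp$ with complementary supports.* We order $\mathbb R(\mu)$ "at $\rho^+$" or "at $\rho^-$" by the sign just to the right or left of $\rho$.

**Lemma 5.** Let $\mathcal M$ be one of the following spaces: finitely supported sequences, sequences of rate at most $\rho$, polynomially bounded sequences, or polynomials.

1. If $L_Sx$ has entries in $\mathcal M$, then $L_Sx=L_Sx'$ for some $x'\in\mathcal M^r$. For polynomials, we may require that $\deg x'$ exceed $\deg L_Sx$ by at most $r$.
2. If $x\in\mathcal M^r$ and $L_Sx=0$, then $x=x_0+P(\sigma)f$. Here $x_0\in\mathcal M^r$ is an LRS with $L_Sx_0=0$, the entries of $f$ lie in $\mathcal M$, and $P$ is a polynomial matrix with $L_SP=0$.

*Proof.* Every nonzero polynomial in $\sigma$ maps $\mathcal M$ onto itself. It suffices to solve $(\sigma-\lambda)u=v$ over $\mathbb C$. In the first three spaces, use $u=-\sum_k\lambda^{-k-1}\sigma^kv$ if $|\lambda|$ exceeds the permitted rate, and forward recursion otherwise. On polynomials, $\sigma-\lambda$ is bijective for $\lambda\ne1$, and solving with $\lambda=1$ raises the degree by one.

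The Smith normal form over $\mathbb R[\sigma]$ now reduces both claims to a diagonal system. Its nonzero entries have degree at most $r$, because they divide a nonzero minor of $L_S$. ∎

Fix a run $x^*$ of finite rate and put $s=Lx^*$. Let $Z$ be the set of $i$ for which $s_i$ is eventually zero. Partition the other indices into *classes* according to the rate of $s_i$.

For a class $I$ of rate $\rho$, let $J$ be the union of $Z$ and all classes of smaller rate. Define
$$V=\{L_I(\mu)\xi:\ \xi\in\mathbb R(\mu)^r,\ L_J(\mu)\xi=0\}.$$
If $h=L_I\xi\in V$, then the sequence $\xi(\mu)\mu^n$ has slack $h(\mu)\mu^n$ on $I$ and zero on $J$. If $\eta\in V^\perp$, then
$$\eta L_I+\eta'L_J=0\tag{1}$$
for some rational vector $\eta'$. After clearing denominators, (1) is an identity of shift operators.

When $\rho>0$ we normalize to $\rho=1$, replacing $x(n)$ by $\rho^{-n}x(n)$ and $B$ by $\rho B$. We write $\operatorname{ord}$ for the order of vanishing at $\mu=1$.

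**Lemma 6.** For a class of rate 1 there are a partition $I=U\sqcup C$, integers $-1\le d_i<r$ for $i\in C$, and integers $a_i\ge1$ for $i\in C_0:=\{i\in C:d_i=-1\}$, with these properties.

- **(a)** Some $h^+\in V$ is positive at $1^+$ on $U$ and zero on $C$.
- **(b)** Some polynomial sequence $\pi$ of degree at most $2r$ has $L_{J\cup C_0}\pi=0$, while $L_i\pi$ has degree $d_i$ and positive leading coefficient for $i\in C\setminus C_0$.
- **(c)** $\sum_{n\le N}s_i(n)=O(N^{d_i+1})$ for $i\in C$.
- **(d)** Some $h^-\in V$ has $\operatorname{ord}h_i^-\ge-d_i$ on $C$. On $C_0$ it is positive at $1^-$ and has $\operatorname{ord}h_i^-=a_i$.
- **(e)** $\sum_n n^{a_i-1}s_i(n)<\infty$ for $i\in C_0$.

*Proof.* Put $\hat s_i(z)=\sum_ns_i(n)z^n$. The slack on $J$ has rate below 1, so (1) shows that
$$\sum_{i\in I}\eta_i(1/z)\,\hat s_i(z)\tag{2}$$
extends meromorphically to $z=1$. It is analytic there if $\eta$ and $\eta'$ have no pole at 1.

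*Parts (a) and (b).* Apply Tucker's theorem at $1^+$, and let $U$ and $C$ be the supports of the resulting $h^+$ and $\eta$. Decompose (1) into relations of minimal support whose signs agree with those of $(\eta,\eta')$ [10]. By Cramer's rule, each can be scaled to have polynomial entries of degree at most $r$.

Let $x$ be a polynomial sequence with $L_Jx=0$ and $L_Cx$ eventually nonnegative. In any of these relations, $\eta_i(\sigma)L_ix$ has positive leading coefficient if $\deg L_ix\ge\operatorname{ord}\eta_i$, and is zero otherwise. These terms sum to zero. Hence $\deg L_ix<r$ for all $i\in C$.

Let $d_i$ be the largest degree of $L_ix$ over all such $x$, with $\deg0=-1$. A sum $\pi$ of such sequences attains every $d_i$. Lemma 5, applied to $J\cup C$, gives the degree bound.

*Part (c).* Consider the polynomial sequences $x$ with $L_Jx=0$ and $\Delta^{d_i+2}L_ix=0$ for $i\in C$. The constant vectors $(\Delta^{d_i+1}L_ix)_{i\in C}$ form a subspace. It contains no nonzero nonnegative vector, since adding a large multiple of $\pi$ to the corresponding $x$ would contradict maximality.

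By Tucker's theorem there are $c_i>0$ such that $\sum_Cc_i\Delta^{d_i+1}L_i$ kills all these $x$. This row is therefore a combination of the rows $L_j$ $(j\in J)$ and $\Delta^{d_i+2}L_i$ $(i\in C)$, with rational coefficients having no pole at 1. Indeed, that implication is immediate for a diagonal system, and the Smith form reduces it to that case. Now (2) gives
$$\sum_{i\in C}(c_i+o(1))(1-z)^{d_i+1}\hat s_i(z)=O(1)\qquad(z\uparrow1).$$
The terms are nonnegative, so each is bounded. Taking $z=1-1/N$ proves (c).

*A moment estimate.* Let $\eta\in V^\perp$ be supported on $C$, and let $E\subseteq C_0$. Suppose that $\operatorname{ord}\eta_i\ge d_i+1$ on $C\setminus E$ and that
$$\eta_i(\mu)\sim c_i(1-\mu)^{-b_i}\qquad(i\in E),$$
with $c_i>0$ and $b_i\ge0$. We claim that
$$\sum_nn^{b_i}s_i(n)<\infty\qquad(i\in E).\tag{3}$$

The terms of (2) outside $E$ are bounded as $z\uparrow1$. A term for which (3) holds is a rational function plus $O(1)$. For any other $i\in E$, let $k_i<b_i$ be the largest integer for which $s_i$ has a finite $k_i$-th moment. By (c), $k_i\ge0$. Taylor's formula and $s_i\ge0$ give
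$$\hat s_i(z)=\text{polynomial}+(z-1)^{k_i+1}\omega_i(z),\qquad \omega_i\to+\infty,\quad(1-z)\omega_i\to0.$$
Suppose such indices exist, and let $\kappa=\min(k_i+1-b_i)\le0$. Subtract the rational parts from (2) and divide by $(z-1)^\kappa$. The result is meromorphic at 1, tends to $+\infty$, and is $o(1/(1-z))$. This is impossible, which proves (3).

*Part (d).* We first show that some $h\in V$ is positive at $1^-$ throughout $C_0$. Otherwise, Tucker's theorem for the projection of $V$ to $C_0$ gives an $\eta\in V^\perp$ that is nonnegative at $1^-$ and has nonempty support $E\subseteq C_0$. Applying (3) to $(1-\mu)^{-b}\eta$ for large $b$ shows that all moments of $s_i$ are finite for $i\in E$.

Clear denominators in (1), and write $\eta_i=(1-\mu)^{k_i}\tilde\eta_i$ with $\tilde\eta_i(1)>0$. Put $k=\max k_i$. Apply tail summation, which is $(1-\sigma)^{-1}$, a total of $k$ times. We find that $\sum_E\tilde\eta_i(\sigma)v_i$ has rate below 1, where
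$$v_i=(1-\sigma)^{k_i-k}s_i\ge s_i.$$
Multiply by $W(n)=\min(\theta^n,M)$ and sum over $n$. Consecutive weights have ratio between 1 and $\theta$. For $\theta>1$ close to 1, it follows that
$$\sum_{i\in E}\tfrac12\tilde\eta_i(1)\sum_nW(n)v_i(n)=O(1)$$
uniformly in $M$. Thus $s_i$ has rate below 1 for $i\in E$, a contradiction.

Let $\mathcal H$ consist of the $h\in V$ that are nonnegative at $1^-$ on $C_0$ and have $\operatorname{ord}h_i\ge-d_i$ on $C$. The vector just found, multiplied by a high power of $1-\mu$, lies in $\mathcal H$. So for $i\in C_0$ the number $a_i=\min_{\mathcal H}\operatorname{ord}h_i$ is finite and at least 1. A sum $h^-$ attains all these minima.

*Part (e).* If $a_i=1$, this follows from (c). Let $E=\{i\in C_0:a_i\ge2\}$. Project $V$ to $C$, then multiply coordinate $i$ by $(1-\mu)^{1-a_i}$ for $i\in E$ and by $(1-\mu)^{d_i}$ otherwise. Call the resulting space $\tilde V$.

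Let $\tilde V_0\subseteq\mathbb R^C$ consist of the values at 1 of the members of $\tilde V$ that are regular there. The regular members form a direct summand over the local ring at 1. Thus $\dim\tilde V_0=\dim\tilde V$, and consequently $(\tilde V_0)^\perp=(\tilde V^\perp)_0$.

The projection of $\tilde V_0$ to $E$ contains no nonzero nonnegative vector. Otherwise, adding a large multiple of $h^-$ to the corresponding $h$ would lower some $a_i$. Hence $(\tilde V^\perp)_0$ contains a vector that is positive on $E$ and zero elsewhere. Undoing the scaling gives an $\eta$ to which (3) applies with $b_i=a_i-1$. ∎

**Proposition 7.** There is a tame sequence $\psi(n)=\sum_jP_j(n)\lambda_j^n$, with at most $3m$ positive real bases and degrees at most $2r$, such that $L_Z\psi=0$ and $L_i\psi$ is eventually positive for $i\notin Z$. The rates of the $L_i\psi$ can be made arbitrarily close to those of the $s_i$.

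*Proof.* For a class of positive rate, in its normalization, take
$$\xi^+(\mu_+)\mu_+^n+\pi(n)+\xi^-(\mu_-)\mu_-^n.$$
Here $\xi^\pm$ correspond to $h^\pm$, and $\mu_-<1<\mu_+$ are close to 1. The slack vanishes on $J$. On $I$ it is eventually positive, of order
$$\mu_+^n\ \text{ on }U,\qquad n^{d_i}\ \text{ on }C\setminus C_0,\qquad\mu_-^n\ \text{ on }C_0.\tag{4}$$

For a class of rate 0, apply Tucker's theorem at $0^+$. Suppose $\eta\ne0$. Clear denominators, and let $c_i\mu^{k_i}$ be the lowest term of each nonzero $\eta_i$. By (1), the sequence $v(n)=\sum c_is_i(n+k_i)$ satisfies $v(n)\le K\max_{1\le j\le K}v(n+j)$ for some $K$ and all large $n$. Since $v$ is not eventually zero, it has positive rate, a contradiction. So some $h\in V$ is strictly positive at $0^+$, and we take $\xi(\mu)\mu^n$ with $\mu>0$ small.

Add these sequences over all classes. On any one class, higher classes contribute zero slack and lower classes contribute exponentially smaller slack. ∎

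## 3. Proof of Theorem 4

The starting points of tame runs form a convex cone. By separation, it suffices to take a linear form $\ell$ that is nonnegative on this cone and prove that $\ell(x^*(0))\ge0$. Below, $\psi$ denotes any of the sequences constructed in Proposition 7.

### Step 1: Multipliers

Let $\Omega$ be the set of pairs $(i,n)$ with $i\notin Z$ or $s_i(n)>0$. Call a sequence *admissible* if its slack vanishes outside $\Omega$.

Lemma 5 gives a finitely supported $x^{(0)}$ with $L_Zx^{(0)}=s_Z$. Adding a large multiple of a sufficiently far shift of $\psi$ gives an admissible tame run $\psi^*$ whose slack is positive throughout $\Omega$.

Fix $N$, and consider the convex cone of admissible tame sequences whose slack is nonnegative from time $N$ on. Apply Lagrange duality to the finitely many remaining inequalities, with $\psi^*$ as a Slater point. This gives $y^N\ge0$, supported on $\Omega$, such that
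$$\ell(x(0))\ge\sum_{n<N}y^N(n)\cdot Lx(n)$$
on that cone. Taking $x=\psi^*$ bounds each entry of $y^N$ independently of $N$. Let $y$ be a pointwise limit along a subsequence, and define
$$\Lambda(x)=\ell(x(0))-\sum_{n\ge0}y(n)\cdot Lx(n)$$
whenever the series converges absolutely. Tame sequences have eventually nonnegative slack, so Fatou's lemma gives
$$\Lambda(x)\text{ is defined and nonnegative for every admissible tame }x.\tag{5}$$

Since $y\cdot s\ge0$, it suffices to show that $\Lambda(x^*)$ is defined and nonnegative. As in an optional stopping argument, $\Lambda$ is the term left at infinity.

### Step 2: Negligible sequences

By (5), $\Lambda$ vanishes on finitely supported admissible sequences. It also vanishes on $w$ in each of the following cases.

**(N1)** $w$ is an LRS, $L_Zw=0$, and $L_iw=o(L_i\psi)$ for $i\notin Z$.

Here $\varepsilon\psi\pm w$ is tame for every $\varepsilon>0$, so (5) applies.

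**(N2)** $w$ has rate at most $\lambda$, $L_Sw=0$ for some $S\supseteq Z$, and $L_i\psi$ has rate greater than $\lambda$ for every $i\notin S$.

Write $w=w_0+P(\sigma)f$ by Lemma 5. Case (N1) covers $w_0$. For the other term, truncate $f$ and pass to the limit. Dominated convergence applies because $\sum y\cdot|L\psi|<\infty$.

### Step 3: Reduction to one class

Number the classes by increasing rate $\rho_1<\dots<\rho_k$. By Lemma 5, choose $x^{(j)}$ of rate at most $\rho_j$ whose slack equals $s$ on $Z$ and on the first $j$ classes. We have $\Lambda(x^{(0)})=0$. Also $\Lambda(x^*-x^{(k)})=0$, by (N2) with $S$ the set of all indices.

It remains to prove $\Lambda(w)\ge0$ for each $w=x^{(j)}-x^{(j-1)}$. If $\rho_j=0$, use (N2). Otherwise normalize $\rho_j$ to 1, rescale $y$ accordingly, and use the notation of Lemma 6. Let $H$ be the complement of $J\cup C$. By (4), $L_i\psi$ has rate above 1 on $H$, so $y_i$ has rate below 1 there.

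We have $L_Jw=0$, and $L_Cw-s_C$ has rate below 1. By (c) and Lemma 5, some polynomially bounded $w'$ has the same slack as $w$ on $J\cup C$. Then $\Lambda(w-w')=0$ by (N2).

Write $w'=w_0+P(\sigma)f$ by Lemma 5 with $S=J$. Remove the exponentially decaying part of $w_0$. It is negligible by (N2), on taking $\mu_-$ close to 1. Extend $f$ by zero to negative times, and extend the rest of $w_0$ by its formula.

We obtain a polynomially bounded $e:\mathbb Z\to\mathbb R^r$. Its slack $t=Le$ satisfies $t_J=0$ on $\mathbb Z$, and $t_C(n)-s_C(n)$ decays exponentially as $n\to+\infty$. We must show that $\Lambda(e)$ is defined and nonnegative.

### Step 4: Matching growth bounds

Choose an integer $D\ge r$ with $|e(n)|=O((1+|n|)^D)$, and put $d_i=D$ for $i\in H$. We claim
$$\sum_nn^{d_i}y_i(n)<\infty,\qquad\sum_{0\le n\le N}|t_i(n)|=O(N^{d_i+1})\qquad(i\notin J\cup C_0),\tag{6}$$
$$\sum_{n\le N}y_i(n)=O(N^{a_i}),\qquad\sum_{n\ge0}n^{a_i-1}|t_i(n)|<\infty\qquad(i\in C_0).\tag{7}$$
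Everything except the bound on $y$ in (7) follows from (4), (5) and Lemma 6.

For that bound, let $u_\mu(n)$ be $\xi^-(\mu)\mu^n$ minus its principal part at $\mu=1$. The principal part is a polynomial in $n$, so $u_\mu$ is an LRS. If a rational function $h$ has a pole of order at most $d\ge0$ at 1, then Taylor's formula bounds the regular part of $h(\mu)\mu^n$ by $O((n+1)^d)$, uniformly as $\mu\uparrow1$.

Consequently $u_\mu(0)$ is bounded, and, uniformly in $\mu$, the slack of $u_\mu$ is

- zero on $J$;
- equal to $h_i^-(\mu)\mu^n>0$ on $C_0$;
- $O((n+1)^{d_i})$ on $C\setminus C_0$;
- polynomially bounded on $H$.

Thus $u_\mu+K\psi^*$ is an admissible tame run for some $K$ independent of $\mu$. By (5), $h_i^-(\mu)\sum_ny_i(n)\mu^n=O(1)$ on $C_0$. Taking $\mu=1-1/N$ proves (7).

### Step 5: Finite rank

Bounds (6) and (7) control only averages. We now use finite rank to show that $y$ and $t$ cannot concentrate at the same times.

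On sequences with $L_Zx=0$, consider the functional $\ell(x(0))-\sum_{n<a}y(n)\cdot Lx(n)$. It vanishes when $x(a)=0$, because $x$ can then be continued by zero. So it equals $p_a\cdot x(a)$ for some $p_a\in\mathbb R^r$. In particular,
$$p_a\cdot e(a+k)=\ell(e(k))-\sum_{n<a}y(n)\cdot t(n+k)\qquad(k\in\mathbb Z).\tag{8}$$
For fixed $M$ and $k$, it follows that the matrix
$$G(a,b)=\sum_{0\le j<3M}y(a+j)\cdot t(b+k+j)=p_a\cdot e(b+k)-p_{a+3M}\cdot e(b+k+3M),$$
indexed by $M\le a,b<2M$, has rank at most $2r$.

Sample $2r+1$ indices independently and uniformly. The resulting square matrix is singular, so it is not strictly diagonally dominant. Taking expectations,
$$\min_a|G(a,a)|\le\frac{2r(2r+1)}{M^2}\sum_{a,b}|G(a,b)|.$$

Each $G(a,a)$ sums $y(n)\cdot t(n+k)$ over an interval that contains $[2M,4M)$ and is contained in $[M,5M)$. Suppose $k\ge-M/2$. The negative terms $y_i(n)t_i(n+k)$ in this range total $O(\lambda^M(1+|k|)^D)$ for some $\lambda<1$. This is because $s_C\ge0$, $y_C$ is polynomially bounded, and both $t_C-s_C$ and $y_H$ decay exponentially. Therefore
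$$\sum_{2M\le n<4M}y(n)\cdot|t(n+k)|\le\frac KM\sum_{i\notin J}\Big(\sum_{M\le n<5M}y_i(n)\Big)\Big(\sum_{M\le n<5M}|t_i(n+k)|\Big)+K\lambda^M(1+|k|)^D.$$

Sum over $M=N,2N,4N,\dots$, with $k\ge-N/2$. By (6), an index outside $C_0$ contributes
$$O\Big((1+|k|/N)^{D+1}\sum_{n\ge N}n^{d_i}y_i(n)\Big).$$
By (7), an index in $C_0$ contributes $O\big(\sum_{n\ge N/2}n^{a_i-1}|t_i(n)|\big)$. Hence there are $\varepsilon_N\to0$ with
$$\sum_{n\ge2N}y(n)\cdot|t(n+k)|\le\varepsilon_N(1+|k|/N)^{D+1}\qquad(k\ge-N/2).\tag{9}$$

Taking $N=2|k|+1$ shows that $\sum_ny(n)\cdot|t(n+k)|$ is polynomially bounded in $k\in\mathbb Z$. So $\varphi(k)=\Lambda(\sigma^ke)$ is defined and polynomially bounded on $\mathbb Z$. By (8),
$$\varphi(j-i)=\lim_{a\to\infty}p_{a+i}\cdot e(a+j).$$
The matrix $(\varphi(j-i))$ thus has rank at most $r$, so $\varphi$ satisfies a linear recurrence on $\mathbb Z$. Polynomial growth in both directions forces
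$$\varphi(k)=\sum_{|\zeta|=1}P_\zeta(k)\zeta^k,$$
with finitely many nonzero polynomials $P_\zeta$.

### Step 6: Realizing each frequency by an LRS

Fix any $\zeta$ with $|\zeta|=1$, and extend $\Lambda$ complex-linearly. Put $z=(1+1/N)^{-1}$ and
$$e^N=(1-z)\sum_{k\ge0}(z/\zeta)^k\sigma^ke.$$
Then
$$\Lambda(e^N)=(1-z)\sum_{k\ge0}(z/\zeta)^k\varphi(k).$$
As $N\to\infty$, this tends to $P_\zeta$ if $P_\zeta$ is constant, and tends to infinity in modulus otherwise.

Let $g_i=L_ie^N(0)$. It is zero on $J$ and $O(N^{d_i})$ elsewhere. Direct calculation gives
$$L_ie^N(n)=(\zeta/z)^n\Big(g_i-(1-z)\sum_{0\le k<n}(z/\zeta)^kt_i(k)\Big),\tag{10}$$
and the analogous identity holds for $e^N$ itself. Let $E_d(n)=\sum_{j\le d}\binom njN^{-j}$ be the truncated expansion of $z^{-n}$. Define
$$u^N(n)=\zeta^nE_D(n)e^N(0),\qquad\tau_i^N(n)=\zeta^nE_{d_i}(n)g_i,$$
with $\tau_i^N=0$ on $J\cup C_0$. Both $e^N-u^N$ and $Le^N-\tau^N$ tend to zero pointwise. Hence so does $Lu^N-\tau^N$.

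Moreover, $\sum_ny(n)\cdot|Le^N(n)-\tau^N(n)|\to0$. To see this, split the sum into three parts.

- For $n\ge2N$, use (9) for $Le^N$. For $\tau^N$, use $\tau_i^N(n)=O(n^{d_i})$ and (6).
- For $n<2N$ and $i\notin J\cup C_0$, (10) bounds the difference by $O((n+1)^{d_i+1}/N)$. Apply dominated convergence using (6).
- For $n<2N$ and $i\in C_0$, we have $|L_ie^N(n)|\le N^{-1}\sum_{k\ge n}|t_i(k)|$. By (7), the contribution is $O\big(N^{-1}\sum_{k\ge0}|t_i(k)|\min(k+1,N)^{a_i}\big)$, which tends to zero by dominated convergence.

Thus $\Lambda(e^N)=\Psi(u^N,\tau^N)+o(1)$, where $\Psi(u,\tau)=\ell(u(0))-\sum y\cdot\tau$.

Consider the finite-dimensional space of pairs $(u,\tau)$ in which $\zeta^{-n}u$ is a polynomial of degree at most $D$, $\tau_J=0$, and every other $\zeta^{-n}\tau_i$ is a polynomial of degree at most $d_i$. Let $\Theta(u,\tau)$ consist of $Lu-\tau$ together with the coefficients of $\zeta^n\binom n{d_i}$ in $\tau_i$, for $i\in C\setminus C_0$. By (N1), $\Psi$ vanishes on the kernel of $\Theta$. So $\Psi$ factors through $\Theta$.

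Along a subsequence, $\Theta(u^N,\tau^N)$ converges to $(0,(\gamma_{i,\zeta}))$, where
$$\gamma_{i,\zeta}=\lim N^{-d_i}(1-z)\sum_{k\ge0}z^k\zeta^{-k}s_i(k).\tag{11}$$
The image of $\Theta$ is closed. Therefore $P_\zeta$ is constant, and there is a polynomially bounded LRS $u_\zeta$ with
$$\Lambda(u_\zeta)=P_\zeta,\qquad L_{J\cup C_0}u_\zeta=0,\qquad L_iu_\zeta(n)=(\gamma_{i,\zeta}\zeta^n+o(1))\binom n{d_i}\quad(i\in C\setminus C_0).$$

### Step 7: Positivity

We now know that $\varphi$ is a real trigonometric polynomial. Suppose $\varphi(0)<0$. Then $\max(-\varphi,0)^2\varphi$ has negative mean. Approximate $\max(-\varphi,0)$ uniformly by a polynomial in $\varphi$ and square it. This gives a trigonometric polynomial
$$K(k)=\sum_\zeta b_\zeta\zeta^{-k}\ge0\qquad\text{with}\qquad\sum_\zeta b_\zeta P_\zeta=\operatorname{mean}(K\varphi)<0.$$

Use one subsequence in Step 6 for all the frequencies of $K$, and put $u=\operatorname{Re}\sum b_\zeta u_\zeta$. By (11),
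$$\sum_\zeta b_\zeta\gamma_{i,\zeta}\zeta^n=\lim N^{-d_i}(1-z)\sum_{k\ge0}z^kK(k-n)s_i(k)\ge0.$$
So $u+\varepsilon\psi$ is admissible and tame for every $\varepsilon>0$. By (5), $\Lambda(u)\ge0$. But $\Lambda(u)=\sum b_\zeta P_\zeta<0$. This contradiction shows that $\Lambda(e)=\varphi(0)\ge0$, and proves Theorem 4. ∎

### Searching for tame runs

Tame runs have finite certificates. The argument uses the torus method familiar from work on Positivity [8].

**Lemma 8.** Given rational $A,B$ and a set $S$ that is semialgebraic over $\mathbb Q$, there is a search that halts if some tame run starts in $S$, and halts only if some run starts in $S$.

*Proof.* Enumerate templates in which $x(n)$ is unknown for $n<n_0$ and equals $\operatorname{Re}\sum_jP_j(n)\lambda_j^n$ afterwards, with unknown coefficients and bases. Require $x(0)\in S$, and require $Lx(n)\ge0$ for $n<n_0$.

For $n\ge n_0$, each slack coordinate is the real part of a sum of terms $bn^k\lambda^n$. The template either requires all its coefficients to vanish, or specifies a degree $d$, a set of dominant terms $b_jn^d(\rho\zeta_j)^n$ with $\rho>0$ and $|\zeta_j|=1$, and finitely many multiplicative relations among the $\zeta_j$. In the second case require, for some $c$, that:

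- the $\zeta_j$ satisfy the relations;
- $\operatorname{Re}\sum b_j\omega_j\ge c$ for every point $\omega$ of the torus satisfying the relations;
- every other nonzero term satisfies $(1+1/n_0)^{\max(k-d,0)}|\lambda|\le\rho$;
- the moduli of those other terms at $n_0$ sum to at most $c\,n_0^d\rho^{n_0}$.

These conditions are first-order over the reals, so their satisfiability is decidable by Tarski's theorem. They imply that $x$ is a run.

Conversely, take a tame run. By Kronecker's theorem, every tail of the orbit $(\zeta_j^n)_j$ is dense in the subgroup defined by the multiplicative relations of the $\zeta_j$. These relations are finitely generated. Tameness makes the dominant sum positive on that subgroup, so the conditions hold for large $n_0$. ∎

## 4. Approximating the value

We return to one-counter MDPs. *Window $n$* consists of levels $n$ and $n+1$. The *type* of a function on a window is the ordering of its $2|Q|$ values there, including ties.

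A function $g$ is *weakly subinvariant* at $s$ if every action that has a successor with smaller value than $g(s)$ also has a successor with larger value. Subinvariance implies weak subinvariance. Weak subinvariance is preserved by pointwise maxima and by strictly increasing transformations of the values.

**Lemma 9.** Suppose a bounded function $g$ is weakly subinvariant everywhere and subinvariant outside a finite set $S$. Then $\phi\circ g$ is a subinvariant for some strictly increasing convex $\phi$.

*Proof.* Take $\phi$ piecewise linear and increasing, with its slope multiplied by $K>1$ at each value in $g(S)$. Outside $S$, use Jensen's inequality. At $s\in S$, let $\delta$ be the random increment of $g$ under an action. The expected increment of $\phi\circ g$ is at least a positive multiple of $K\,\mathbb E\delta^+-\mathbb E\delta^-$. By weak subinvariance, this is nonnegative for large $K$. ∎

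Define a finite, computable graph $\Gamma$ on types. There is an edge $O\to O'$ if some function on three consecutive levels is weakly subinvariant on the middle level and has lower type $O$ and upper type $O'$.

A type is *initial* if it is weakly subinvariant at level zero. It is *extendable* if it is the type on window 0 of a bounded function that is subinvariant at all positive levels.

**Lemma 10.** Types $O_0,\dots,O_n$ occur on windows $0,\dots,n$ of some subinvariant if and only if they form a path in $\Gamma$ from an initial type to an extendable type.

*Proof.* Necessity is clear. For sufficiency, place a function witnessing the extendability of $O_n$ on the levels from $n$ upward. Extend it downward one level at a time. At each step, apply an increasing bijection of $\mathbb R$ to the witness for the edge, so that it matches the values already chosen. Finally apply Lemma 9. ∎

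The set of types reachable from initial types in exactly $n$ steps is eventually periodic in $n$. Compute $N$ and $p\ge2$ such that it has period $p$ from $N$ on.

Let $\mathcal E$ be the set of ties on window $N$ that hold for every subinvariant. By Lemma 10, every subinvariant has these ties on all windows $N+kp$. We will not need to compute $\mathcal E$.

A *good tail* is a bounded function on the levels from $N$ upward that is subinvariant above level $N$ and satisfies $\mathcal E$ on every window $N+kp$.

**Lemma 11.** For every $\varepsilon>0$ there is a good tail $g^*$ with values in $[0,1]$ and the following property. Every good tail sufficiently close to $g^*$ on window $N$ extends to a subinvariant whose gap exceeds $1-\operatorname{val}(s_0)-\varepsilon$ and whose values below level $N$ lie in $[0,1]$.

*Proof.* Start from $1-\operatorname{val}$. For each pair on window $N$ outside $\mathcal E$, add a small generic positive multiple of a subinvariant that separates the pair. After a small affine rescaling, we have a subinvariant $g_0$ with nearly optimal gap, values in a compact subinterval of $(0,1)$, and exactly the ties $\mathcal E$ on window $N$. Let $g^*$ be the tail of $g_0+\eta g_0^2$, for small $\eta>0$.

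Let $h$ be a good tail close to $g^*$ on window $N$. On the finite set of values taken by $g_0$ up to level $N+1$, define $\phi(g_0(s))=h(s)$ for $s$ in window $N$, and $\phi(v)=v+\eta v^2$ for all other values $v$. This is well defined because $h$ satisfies $\mathcal E$.

The map $\phi$ is a small perturbation of a strictly increasing, strictly convex function on a finite set. It therefore extends to an increasing convex function. Use $\phi\circ g_0$ up to level $N+1$ and $h$ from level $N$ on. ∎

**Proof of Theorem 1.** Group the levels from $N$ upward into blocks of length $p$. Let $x(k)$ list the values of a function $h$ on block $k$, together with one extra coordinate $t(k)$. Subinvariance above level $N$, the ties $\mathcal E$, and the conditions
$$t(k+1)=t(k),\qquad0\le h\le t$$
form a rational system $Lx\ge0$. The tail $g^*$, with $t=1$, is a bounded run.

By Theorem 4, tame runs start arbitrarily close to it, and we may rescale them to have $t=1$. By Lemma 11, they extend to $[0,1]$-valued subinvariants with gap above $1-\operatorname{val}(s_0)-\varepsilon$. They remain tame runs when the constraints $\mathcal E$ are dropped, and the resulting system is computable.

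For rational $\alpha$, apply Lemma 8 to this system. Take $S$ to be the set of first blocks with $t=1$ that extend downward, with values in $[0,1]$ and gap above $\alpha$, so that subinvariance holds up to level $N$. By Lemma 3 and the preceding paragraph, the search halts exactly when $\operatorname{val}(s_0)<1-\alpha$.

Running these searches in parallel gives upper bounds converging to the value. The optimal probabilities of reaching $T$ within $n$ steps are computable lower bounds converging to the value. Stop when the two bounds differ by less than $\varepsilon$, and output the corresponding finite-horizon strategy. ∎

## 5. Deciding value one

Put
$$p_0=(p|Q|)!,\qquad P=p_0\cdot(9^{|Q|})!,\qquad r=P|Q|+1,\qquad m=P(\nu+2|Q|)+3,$$
where $\nu$ is the number of state–action pairs.

Call a bounded function *simple* if it is subinvariant at all sufficiently high levels and, for each state and each residue modulo $P$, its values are given by an exponential polynomial with at most $3m$ positive real bases and degrees at most $2r$.

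The eventual sign of such an exponential polynomial is the sign of its leading nonzero coefficient. Hence eventual subinvariance, boundedness and the eventual window types are first-order conditions on the coefficients and bases. By Tarski's theorem, we can compute the set $\mathcal O$ of types that occur infinitely often in some simple function.

Theorem 2 follows from the next proposition.

**Proposition 12.** We have $\operatorname{val}(s_0)<1$ if and only if $\Gamma$ has a path to $\mathcal O$ from an initial type that places $s_0$ strictly above every target configuration.

*Proof.* Types in $\mathcal O$ are extendable. So such a path gives $\operatorname{val}(s_0)<1$, by Lemmas 10 and 3.

Conversely, suppose $\operatorname{val}(s_0)<1$. Call a function a *witness* if it is weakly subinvariant everywhere and has positive gap. It suffices to construct a witness that agrees with a simple function at high levels.

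The proof of Theorem 1 gives a good tail $h\ge0$ that is an LRS for each state and extends to a subinvariant with positive gap. By Lemma 11, we may choose $h$ so that the same extension property holds for all good tails near $h$ on window $N$. Write $h=c+z$, where each $c(q,\cdot)$ is a trigonometric polynomial and $z$ decays exponentially.

*Step 1: Regularizing the signs of $z$.* We arrange that, for each state and each residue modulo $P$, the sequence $z$ is eventually zero, eventually negative, or positive with bounded gaps.

If such a sequence is not eventually zero, it has the form $k^d\rho^k(R(k)+o(1))$ for a nonzero real trigonometric polynomial $R$. Replace $h$ by $h+\varepsilon\sum_{j=1}^K\sigma^{jP}h$, where $\sigma$ shifts levels. This replaces $R(k)$ by
$$R(k)+\varepsilon\sum_{j=1}^K\rho^jR(k+j).$$
If $R\le0$, the new polynomial is uniformly negative once $K$ is large. If $R$ takes a positive value, so does the new polynomial once $\varepsilon$ is small. This gives the three alternatives.

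*Step 2: Making $c$ periodic.* In this step, regard each tie of $\mathcal E$ on each window $N+kp$ as two additional deterministic actions, one in each direction. Extend the resulting $p$-periodic system to $Q\times\mathbb Z$. Since $z\to0$ and trigonometric polynomials are recurrent, $c$ is nonnegative and subinvariant there.

Apply Tucker's theorem to the space of slack vectors $(P_ab-b)_a$ of $p$-periodic functions $b$, where $a$ ranges over configuration–action pairs modulo $p$. We obtain a periodic subinvariant $b$, which we may take nonnegative, and weights $y_a\ge0$. The slack of $b$ is positive exactly where $y_a=0$, and
$$\sum_ay_a(P_av-v)=0\quad\text{for every }p\text{-periodic }v.$$
Add a small positive multiple of $b$ to $h$. The slack of $c$ is now uniformly positive on all actions with $y_a=0$.

Take $v$ to be the mean of $c^2$ under shifts by $p$. We have
$$P_a(c^2)(s)-c(s)^2\ge\mathbb E_a\big(c(s')-c(s)\big)^2,$$
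where $s'$ is the random successor. Thus, along each transition of an action with $y_a>0$, the increment of $c$ has mean square zero. Being a trigonometric polynomial, it vanishes identically. So $c$ is constant on each connected component of the undirected graph formed by these transitions.

If the image of a component modulo $p$ has a cycle with nonzero counter change, it has a simple such cycle. The component is then invariant under a nonzero shift of size at most $p|Q|$, and hence under the shift by $p_0$. Otherwise the component has at most $p|Q|$ configurations.

Let $\bar c$ be the mean of $c$ under shifts by $p_0$. Then $\bar c-c$ is zero on components of the first kind and constant on those of the second kind. Replace $h$ by
$$h+\chi\,(\bar c-c),$$
where $\chi$ rises slowly from 0 to 1, at very high levels. On a finite component, evaluate $\chi$ at the lowest level of the component.

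The slack of actions with $y_a>0$ is unchanged. For the other actions, both $c$ and $\bar c$ have uniformly positive slack, which absorbs the small errors caused by $z$ and by the variation of $\chi$.

Renaming $\bar c$ as $c$, we have a subinvariant $g$ with positive gap such that $g=c+z$ at high levels. Here $c$ is $p_0$-periodic and $z$ is as in Step 1.

*Step 3: Making the signs periodic.* The *signs* of a function $u$ will mean the signs of $u-c$. The function $c$ has finitely many values. Take $\delta>0$ so small that their $\delta$-neighbourhoods are disjoint. We use the following observation.

**(∗)** Suppose that, on some window, $u$ and $u'$ differ from $c$ by less than $\delta$ and the signs of $u$ are at least those of $u'$. Then there is an increasing bijection $\theta$ of $\mathbb R$ with $\theta\circ u\ge u'$ on that window. It can be chosen to be the identity outside the $\delta$-neighbourhoods and also near the values of $c$. The same holds with both inequalities reversed.

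To prove (∗), move the finitely many positive deviations of $u$ close to $\delta$, and move the negative ones close to zero.

A window has $9^{|Q|}$ possible sign patterns. By the pigeonhole principle, there is $p_1=jp_0$, with $1\le j\le9^{|Q|}$, such that $g$ has the same signs on windows $n$ and $n+p_1$ for infinitely many $n$. Note that $p_1$ divides $P$. Put
$$g_k=\max_{0\le j\le k}\sigma^{jp_1}g.$$
Each $g_k$ is subinvariant at positive levels, and $g_k-c$ decays exponentially.

We claim that, for every $k$, some witness $w_k$ equals $g_k$ at high levels. Take $w_0=g$. Given $w_k$, there are arbitrarily high windows $n$ on which $u'=\sigma^{(k+1)p_1}g$ has the same signs as $\sigma^{kp_1}g$. These signs are at most those of $w_k$. By (∗), choose $\theta$ with $\theta\circ w_k\ge u'$ on such a window.

Define $w_{k+1}$ as $\theta\circ w_k$ up to level $n+1$ and as $\max(\theta\circ w_k,u')$ from level $n$ on. The two definitions agree on a whole window, so $w_{k+1}$ is a witness. Since $\theta$ is the identity near the values of $c$, it equals $g_{k+1}$ at high levels.

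By the three alternatives of Step 1, the signs of $g_k$ are eventually $p_1$-periodic when $k$ is large. Fix such a $k$ and put $w=w_k$.

*Step 4: Switching to a simple function.* Group the high levels into blocks of length $P$. Consider the linear system in unknowns $(z',t)$ stating that:

- $t$ is constant and nonnegative;
- $tc+z'$ satisfies the subinvariance inequalities;
- each coordinate of $z'$ is nonnegative, zero or nonpositive, according as the eventual sign of $w$ there is positive, zero or negative.

This system has real coefficients, dimension $r$, and at most $m$ inequalities. The pair $(w-c,1)$ is a run. Apply Proposition 7 and rescale so that $t=1$. Since $w-c$ has rate below 1, we obtain a simple function $u$ with $u-c\to0$ and with the same eventual signs as $w$.

By (∗), choose a high window $n$ and a map $\theta_1$ with $\theta_1\circ w\ge u$ there. Choose $\delta'>0$ smaller than every nonzero value of $|w-c|$ on that window, and so small that $\theta_1$ is the identity on the $\delta'$-neighbourhoods of the values of $c$.

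Apply the reversed form of (∗), with $\delta'$, on a much higher window $n'$. This gives $\theta_2$ with $\theta_2\circ w\le u$ there. The function $w'=\theta_1\circ\theta_2\circ w$ then satisfies $w'\ge u$ on window $n$ and $w'\le u$ on window $n'$.

Use $w'$ up to window $n$, use $\max(w',u)$ between the two windows, and use $u$ from window $n'$ on. This is a witness that agrees with a simple function at high levels. Its window types form the required path. ∎

## References

1. P. A. Abdulla, R. Ciobanu, R. Mayr, A. Sangnier, J. Sproston. Qualitative analysis of VASS-induced MDPs. FoSSaCS 2016.
2. M. Ajdarów, J. C. A. Main, P. Novotný, M. Randour. Taming infinity one chunk at a time: concisely represented strategies in one-counter MDPs. ICALP 2025.
3. T. Brázdil, V. Brožek, K. Etessami, A. Kučera. Approximating the termination value of one-counter MDPs and stochastic games. *Information and Computation* 222, 2013.
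4. T. Brázdil, V. Brožek, K. Etessami, A. Kučera, D. Wojtczak. One-counter Markov decision processes. SODA 2010.
5. K. Etessami, M. Yannakakis. Recursive Markov decision processes and recursive stochastic games. ICALP 2005.
6. M. Hark, B. L. Kaminski, J. Giesl, J.-P. Katoen. Aiming low is harder: induction for lower bounds in probabilistic program verification. POPL 2020.
7. A. McIver, C. Morgan. *Abstraction, Refinement and Proof for Probabilistic Systems*. Springer, 2005.
8. J. Ouaknine, J. Worrell. Positivity problems for low-order linear recurrence sequences. SODA 2014.
9. J. Piribauer, C. Baier. Positivity-hardness results on Markov decision processes. *TheoretiCS* 3, 2024.
10. R. T. Rockafellar. The elementary vectors of a subspace of $\mathbb R^N$. In *Combinatorial Mathematics and its Applications*, 1969.
11. A. W. Tucker. Dual systems of homogeneous linear relations. In *Linear Inequalities and Related Systems*, 1956.
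12. *Termination is Decidable for Linear Constraint Loops over the Reals*. arXiv:2612.11770, 2026.
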